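# Force-driven Poiseuille flow in a pipe: the Boltzmann solution to all orders and its validity in the presence of a wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Boltzmann equation is studied for a dilute gas driven along a circular pipe by a uniform force. The bulk solution was known for Maxwell molecules, through third order in the force, under a polynomial ansatz and without boundary conditions. We prove that a unique polynomial solution exists at every order, for Maxwell molecules, hard spheres and cutoff hard potentials. The second-order temperature and pressure are obtained exactly for all these interactions. For collision rates that grow like that of hard spheres, we prove that the series is the asymptotic expansion near the axis of every axisymmetric flow close to equilibrium. The influence of the wall is exponentially small in the inverse Knudsen number, whatever the reflection law. Such flows are constructed for a diffusely reflecting wall. For Maxwell molecules with a small hard-sphere component, this proves that the temperature of the boundary-value problem is non-monotonic. We also find that the planar temperature coefficient for Maxwell molecules is 488/525, and not the published value 1.0153.

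*Keywords:* Poiseuille flow; Boltzmann equation; Normal solution; Hard spheres; Maxwell molecules

## 1. Introduction

A gas pushed along a channel by a uniform force $m\mathbf g$ departs from the Navier–Stokes (NS) description even far from the walls. Tij and Santos [1] expanded the solution of the Bhatnagar–Gross–Krook (BGK) model in a slab in powers of $g$. Malek Mansour et al. [2] noticed that the resulting temperature has a minimum at the center, and observed it in simulations. The effect was later derived from the Boltzmann equation for Maxwell molecules [3] and from moment approximations [4]. It is absent from the Burnett equations [5].

Much of the later work on the slab has used kinetic models or closures. Aoki et al. [6] included the walls in an asymptotic analysis of the BGK model, and Rongali and Alam [7] carried the BGK series to tenth order. The regularized 13-moment (R13) equations have been solved for Maxwell molecules [8] and for inverse power laws [9]. On the rigorous side, forced steady solutions of the Boltzmann equation have been constructed in a slab [10] and in bounded three-dimensional domains [11]. Those two works establish the NS limit, in which the minimum is not visible.

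The circular pipe was treated with the BGK model in Ref. [12]. Sabbane, Tij and Santos [13] then solved the Boltzmann moment hierarchy for Maxwell molecules through third order, and the hydrodynamic fields through fourth order; see also the reviews [14]. They assumed that the coefficients of the series are polynomials in the coordinates. They also stated two expectations: that the form of the profiles survives for other interactions, and that the series describes the center of a pipe with a real wall.

The purpose of this paper is to prove the ansatz at all orders and to establish both expectations under explicit conditions on the collision rate. To our knowledge, the central temperature dip has not been proved before for a boundary-value problem of the nonlinear Boltzmann equation.

Section 2 recalls the NS profiles and Section 3 sets up the kinetic problem. The series is constructed in Section 4. Section 5 gives the explicit profiles, the comparison with the slab and the theorems on the wall. Section 6 summarizes the results and their limits. The longer proofs are in the Appendices.

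## 2. Navier–Stokes description

The gas fills the cylinder $r=\sqrt{x^2+y^2}<R$, and $\mathbf g=g\hat{\mathbf z}$ with $g>0$. Nothing depends on $z$ or on time. We choose a reference equilibrium state $(n_0,u_0\hat{\mathbf z},T_0)$, work in its rest frame, and set $m=k_B=n_0=T_0=1$. The unit of length is fixed and comparable to the mean free path, so $R$ is an inverse Knudsen number.

The balance equations for the pressure tensor and the heat flux are

$$(rP_{rr})'=P_{\phi\phi},\qquad (rP_{rz})'=rng,\qquad (rq_r)'=-rP_{rz}u_z'. \tag{1}$$

Take the reference state on the axis, and let $\eta$ and $\kappa$ be its viscosity and thermal conductivity. The laws of Newton and Fourier then give $p=1$, $q_z=0$ and

$$u_z=-\frac{gr^2}{4\eta}+O(g^3),\qquad T=1-\frac{g^2r^4}{64\eta\kappa}+O(g^4). \tag{2}$$

The NS temperature is therefore highest on the axis.

## 3. Kinetic description

The distribution function obeys

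$$Df+g\,\partial_{v_z}f=J[f,f],\qquad D=v_x\partial_x+v_y\partial_y .$$

The interaction enters the collision operator $J$ through the rate $w\sigma(w,\theta)$, where $w$ is the relative speed and $\sigma$ is the differential cross section. We consider Maxwell molecules, $w\sigma=b(\theta)$, with or without angular cutoff. We also consider all rates satisfying

$$c_1w^\gamma\le w\sigma(w,\theta)\le c_2(1+w),\qquad 0\le\gamma\le1,\quad c_1>0. \tag{3}$$

Hard spheres have $\gamma=1$.

Let $M=(2\pi)^{-3/2}e^{-v^2/2}$ and $\langle\varphi\rangle=\int d\mathbf v\,M\varphi$. Define

$$\Gamma(\varphi,\psi)=\frac{J[M\varphi,M\psi]+J[M\psi,M\varphi]}{2M},\qquad L\varphi=-2\Gamma(1,\varphi),\qquad \Lambda=v_z-\partial_{v_z}.$$

Note that $\langle\chi\Lambda\varphi\rangle=\langle\varphi\,\partial_{v_z}\chi\rangle$. With $f=M(1+\varphi)$, the Boltzmann equation reads

$$(D+L)\varphi=g\Lambda(1+\varphi)+\Gamma(\varphi,\varphi). \tag{4}$$

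The operator $L$ is self-adjoint and non-negative. Its null space is spanned by $1$, $\mathbf v$ and $h=(v^2-5)/2$. Let $\Pi$ be the orthogonal projector on that space, and put $Q=1-\Pi$ and $G=L^{-1}Q$. The conservation laws give $\Pi\Gamma=0$.

Indices $a,b,c$ run over $x,y,z$, and indices $i,j,k,l,m$ run over $x,y$. Repeated indices are summed. The usual Chapman–Enskog functions and transport coefficients are

$$A_a=G(v_ah),\quad B_{ab}=G(v_av_b),\quad \kappa=\langle v_xhA_x\rangle>0,\quad \eta=\langle v_xv_zB_{xz}\rangle>0. \tag{5}$$

We call a function *symmetric* if it is invariant under simultaneous rotations and reflections of $(x,y)$ and $(v_x,v_y)$.

We also need a class $\mathcal S$ of functions of $\mathbf v$ on which all these operators act. For Maxwell molecules, $\mathcal S$ is the set of polynomials. Under condition (3), it is the set of smooth functions that are, together with all their derivatives, $O(e^{\alpha v^2})$ for every $\alpha>0$.

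**Lemma 1.** *The class $\mathcal S$ is preserved by $v_a$, $\partial_{v_a}$, $\Gamma$ and $G$. Under (3), the corresponding bounds depend on the rate only through $c_1$, $c_2$ and $\gamma$.*

This follows from classical estimates, as shown in Appendix A.

## 4. Expansion to all orders in the force

Insert $\varphi=\sum_{s\ge1}g^s\varphi_s$ into Eq. (4) and set $\varphi_0=1$. Then

$$(D+L)\varphi_s=S_s\equiv\Lambda\varphi_{s-1}+\sum_{t=1}^{s-1}\Gamma(\varphi_t,\varphi_{s-t}). \tag{6}$$

**Theorem 1.** *For Maxwell molecules, and for every rate obeying (3), the hierarchy (6) has exactly one symmetric solution that is polynomial in $x,y$ with coefficients in $\mathcal S$ and has $\Pi\varphi_s=0$ on the axis for $s\ge1$. The same holds if one requires instead that $\Pi\varphi_s$ have zero mean over $r<1$.*

*The function $\varphi_s$ has parity $(-1)^s$ in $v_z$ and degree at most $2s$ in $x,y$. At order $g^s$, the degree in $r$ is at most*

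- *$2s$ for $u_z$ and $T$;*
- *$2s-1$ for $P_{rz}$ and $q_r$;*
- *$2s-2$ for $p$, the normal stresses and $q_z$.*

*Proof.* Suppose the lower orders are known, and drop the index $s$. The $Q$-projection of Eq. (6) is equivalent to $Q\varphi=G(S-D\varphi)$, and hence to

$$\varphi=\sum_{n\ge0}(-GD)^n(\Pi\varphi+GS). \tag{7}$$

This is the Grad–Hilbert series [15]. Here it terminates, because $D$ lowers the degree. It remains to choose $\Pi\varphi$ so that $\Pi D\varphi=\Pi S$.

By symmetry,

$$\Pi\varphi=\varpi+\xi v_r+\upsilon v_z+\tau h, \tag{8}$$

with coefficients depending on $r$. Since $\langle S\rangle=0$, mass conservation gives $(r\xi)'=0$, so $\xi=0$. The function $\varpi$ does not contribute to the terms $n\ge1$ of Eq. (7), because $D\varpi$ is a collision invariant.

Parity in $v_z$ decouples $\upsilon$ from $\tau$ in the equations for axial momentum and energy. The operators acting on them have constant coefficients and are rotationally invariant, so they are series in $\nabla^2$. The two equations thus take the form

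$$\eta(1+\eta_1\nabla^2+\cdots)\nabla^2\upsilon=\Sigma[v_z],\qquad \kappa(1+\kappa_1\nabla^2+\cdots)\nabla^2\tau=\Sigma[h], \tag{9}$$

where $\Sigma[\chi]=\sum_n\langle\chi D(-GD)^nGS\rangle-\langle\chi S\rangle$ is a known polynomial in $r^2$.

The operators in parentheses are invertible on polynomials and preserve the degree. Since $\nabla^2r^{2n}=4n^2r^{2n-2}$, Eqs. (9) determine $\upsilon$ and $\tau$ up to constants. The radial momentum equation then equates $\varpi'$ to a known odd polynomial in $r$. Either normalization fixes the three constants. This proves existence and uniqueness, and the parity follows from uniqueness.

For the degrees, assume $\deg\varphi_t\le2t$ for $t<s$. Then $\deg S\le2s$, while $\deg\Pi S\le2s-2$ because $\Pi\Gamma=0$. Hence $\Sigma[\chi]$ has degree at most $2s-1$. Being even, it has degree at most $2s-2$. It follows that $\upsilon$, $\tau$, $\varpi$ and $\varphi_s$ have degree at most $2s$.

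Let $\hat\varphi_s$ be the part of degree exactly $2s$. Equation (6) gives $L\hat\varphi_s=\sum_t\Gamma(\hat\varphi_t,\hat\varphi_{s-t})$. This recursion determines the $\hat\varphi_s$ from the $\Pi\hat\varphi_s$, and it is also obeyed by the expansion of any local Maxwellian. Therefore $M(1+\sum g^s\hat\varphi_s)$ is the expansion of a local Maxwellian.

The heat flux and the traceless stress vanish on a Maxwellian, so their degree is at most $2s-1$. The first of Eqs. (1) gives the same bound for $p$. Finally, $p$, $q_z$ and the normal stresses are even in $r$, which lowers their bound to $2s-2$. ∎

In particular, through third order, no powers of $r$ other than those found in Ref. [13] occur for any of these interactions. Each coefficient follows from finitely many applications of Eqs. (7) and (9).

## 5. Discussion

### 5.1. Profiles for a general interaction

Define

$$C_{ij}=G(v_iB_{jz}),\quad W_{ij}=G(v_iA_j),\quad \beta=2\langle v_xA_zB_{xz}\rangle,\quad \kappa_4=\langle v_xA_xW_{xx}\rangle,$$

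$$E_{kl}=\Gamma(B_{kz},B_{lz})+v_k\Lambda B_{lz},$$

$$F_{klm}=2\Gamma(B_{kz},C_{lm})+v_k\Lambda C_{lm}-\eta\,\delta_{lm}\Lambda B_{kz}.$$

The next result is derived in Appendix B. It is stated in physical units, with the subscript 0 denoting values on the axis and $\rho_0=mn_0$.

**Theorem 2.** *For the solution of Theorem 1,*

$$u_z=u_0-\frac{\rho_0gr^2}{4\eta_0}+O(g^3),\qquad q_z=-\frac25\zeta_0\frac{\kappa_0mg}{k_B}+O(g^3),$$

$$\frac p{p_0}=1+\zeta_p\left(\frac{mgr}{k_BT_0}\right)^2+O(g^4),$$

$$\frac T{T_0}=1+\zeta_T\left(\frac{mgr}{k_BT_0}\right)^2-\frac{\rho_0^2g^2r^4}{64\eta_0\kappa_0T_0}+O(g^4), \tag{10}$$

*where*

$$\zeta_0=\frac{5\beta}{4\eta\kappa},\qquad \zeta_p=\frac{\beta}{6\eta\kappa}-\frac{\langle(3B_{xx}-B_{yy})E_{xx}\rangle}{8\eta^2}, \tag{11}$$

$$\zeta_T=\frac{\kappa_4}{4\eta\kappa^2}-\frac{\langle A_iF_{ill}\rangle+2\langle W_{ij}E_{ij}\rangle}{16\eta^2\kappa}. \tag{12}$$

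No moment closure or Sonine truncation is involved. The coefficients $\zeta_0$ and $\zeta_p$ are Burnett-order quantities, as in the slab [3,5], whereas $\zeta_T$ lies beyond that order.

For Maxwell molecules these formulas give $\zeta_0=1$, $\zeta_p=3/10$ and $\zeta_T=34/175$, in agreement with Ref. [13]. Whenever $\zeta_T>0$, the second-order temperature rises from the axis to a maximum at the reduced distance $r_{\max}=\sqrt{32\eta\kappa\zeta_T}$.

### 5.2. Comparison with planar and elliptic sections

Appendix B treats any quadratic first-order velocity $u_z=gU(x,y)$ with $\eta\nabla^2U=-1$. For Maxwell molecules, every polynomial second-order solution has, in reduced units,

$$\nabla^2T=\frac{1136\,I-160}{525}\,g^2\quad\text{where }\nabla U=0,\qquad I=\frac{(\partial_i\partial_jU)(\partial_i\partial_jU)}{(\nabla^2U)^2}. \tag{13}$$

The Poiseuille profile of an ellipse with semiaxes $R_1,R_2$ has $I=(R_1^4+R_2^4)/(R_1^2+R_2^2)^2\ge1/2$. The center of such a solution is therefore never a temperature maximum, whatever the aspect ratio.

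The circle corresponds to $I=1/2$ and the slab to $I=1$. In the slab, the coefficient of $g^2y^2$ in the temperature is thus

$$\zeta_T^{\rm slab}=\frac{488}{525}\simeq0.9295. \tag{14}$$

This corrects the value 1.0153 given in Ref. [3] and quoted in Refs. [13,14].

Equation (13) can be checked at both ends. For $I=1/2$ it reproduces the pipe value of Ref. [13]. For $I=1$ it gives the number found from the R13 equations by Taheri et al. [8], which has been regarded as an approximation and turns out to be exact. The height of the temperature maximum in the slab is then $3(\zeta_T^{\rm slab})^2/(16\zeta_T^2)\simeq4.29$ times that in the pipe.

### 5.3. Boundary conditions

We now relate the series to actual solutions in a pipe of finite radius. In this subsection the rate obeys (3) with $\gamma=1$. We write $\|\varphi\|_*^2=\langle(1+|v|)\varphi^2\rangle$. There is then a constant $\lambda>0$ such that $\langle\varphi L\varphi\rangle\ge\lambda\|Q\varphi\|_*^2$ (Appendix A).

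Given a symmetric solution $f$, take as reference the Maxwellian with the same mass, momentum and energy in the core $r<1$. Then $\Pi\varphi$ has zero mean there. We use the same normalization for the $\varphi_s$.

**Theorem 3.** *For each $N\ge1$ there are constants $\varepsilon,C>0$, depending only on $N,c_1,c_2$, with the following property. Let $R\ge2$ and $gR^2\le\varepsilon$. Let $\varphi$ be any symmetric weak solution of Eq. (4) in $r<R$, normalized as above, with $\sup_{r<R}\|\varphi\|_*\le\varepsilon$. Then*

$$\int_0^R\Big\|\varphi-\sum_{s=1}^Ng^s\varphi_s\Big\|_*^2e^{-\lambda r}\,r\,dr\le C\left(g^{2N+2}+R^2e^{-\lambda R}\right). \tag{15}$$

The proof is in Appendix C and uses no boundary condition. Up to the error in (15), the wall acts on the central region only by selecting $n_0$, $u_0$ and $T_0$. The threshold $\varepsilon$ is independent of $R$. The theorem therefore covers the regime $g\sim\mathrm{Kn}^2$ of Ref. [6], at a small but fixed Mach number.

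The next theorem, proved in Appendix D, supplies solutions to which this estimate applies. Its reference state is the Maxwellian emitted by the wall.

**Theorem 4.** *There are constants $c,C>0$ such that, for $R\ge2$ and $g\le cR^{-6}$, the Boltzmann equation has a symmetric solution $f=M(1+\varphi)\ge0$ that obeys diffuse reflection at an isothermal wall at rest. It satisfies $|\varphi|\le CR^3g\,e^{v^2/8}$.*

**Corollary.** *Fix $k>6$ and $r_1>0$. Let $R\to\infty$ with $R^{-k}\le g\le cR^{-6}$, and consider the solutions of Theorem 4.*

*(a) The series of Theorem 1 is their asymptotic expansion to all orders, in mean square over $r<r_1$. In particular,*

$$T=\text{const}+g^2\left(\zeta_Tr^2-\frac{r^4}{64\eta\kappa}\right)+O(g^4) \tag{16}$$

*in that sense, with $\zeta_T$ given by Eq. (12).*

*(b) Let $w\sigma=b(\theta)+\delta w$, where $b$ lies between two positive constants and $\delta>0$ is fixed and small enough. Then $\zeta_T>0$. For large $R$, the mean temperature on a thin fixed ring around $r_{\max}$ exceeds that on a small fixed central disc by at least a fixed positive multiple of $g^2$. It also exceeds that on a ring farther out.*

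*Proof.* The parameters of the core and wall Maxwellians differ by $O(R^3g)$. Hence $f$ differs from the core Maxwellian by at most $CR^3g\,e^{-3v^2/8}$. Relative to the core state, $\|\varphi\|_*\le CR^3g\to0$, so Theorem 3 applies for every $N$. The term $R^2e^{-\lambda R}$ is smaller than any power of $g$. Near equilibrium the temperature is a smooth function of $\Pi\varphi$, so the case $N=3$ gives Eq. (16). This proves (a).

The rates in (b) satisfy (3) with $\gamma=0$, uniformly for $0\le\delta\le1$. On $\mathcal S$ we have $\Gamma_\delta-\Gamma_0=O(\delta)$. By Lemma 1, also $G_\delta-G_0=-G_\delta(L_\delta-L_0)G_0=O(\delta)$. Equation (12) then gives $\zeta_T=34/175+O(\delta)$. For fixed $\delta>0$ the rate also satisfies (3) with $\gamma=1$, so (b) follows from Eq. (16). ∎

## 6. Conclusion

The polynomial solution of Ref. [13] extends uniquely to all orders, and it does not depend on the special moment structure of Maxwell molecules. Its leading non-Newtonian coefficients are given by Eqs. (11) and (12). For hard spheres and similar rates, the series is the asymptotic expansion of a solution of the boundary-value problem. For Maxwell molecules with a small hard-sphere component, that solution has a central temperature dip.

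Several questions remain open. We have not decided whether the series converges. For pure hard spheres the dip is reduced to the sign of the number (12), which we have not evaluated. Theorems 3 and 4 exclude pure Maxwell molecules, because the proofs need a collision frequency that grows linearly with the speed. Finally, existence is proved only for $g\lesssim\mathrm{Kn}^6$, although the estimate (15) holds up to $g\sim\mathrm{Kn}^2$.

## Appendix A. Properties of the collision operator

For Maxwell molecules, $L$ has polynomial eigenfunctions. A Hermite moment of $J$ of degree $n$ is bilinear in Hermite moments whose degrees add up to $n$ [16]. Lemma 1 follows in that case.

Now assume (3). Write $L=\nu-K$, where the collision frequency satisfies $c(1+|v|)^\gamma\le\nu\le C(1+|v|)$. Put $|\varphi|_\alpha=\sup_{\mathbf v}e^{-\alpha v^2}|\varphi|$ for $0<\alpha\le1/4$. We use two known results.

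*Coercivity* [17]. There is $\lambda>0$ such that

$$\langle\varphi L\varphi\rangle\ge\lambda\langle(1+|v|)^\gamma(Q\varphi)^2\rangle. \tag{A.1}$$

The left side increases with the rate, so $\lambda$ depends only on $c_1$ and $\gamma$.

*Grad's estimate* [18,19]. Acting on $e^{-\alpha v^2}\varphi$, the gain and loss parts of $K$ have kernels bounded by

$$k_\alpha=C\left(|\mathbf v-\mathbf u|+\frac1{|\mathbf v-\mathbf u|}\right)\exp\left[-\frac\alpha2\left(|\mathbf v-\mathbf u|^2+\frac{(v^2-u^2)^2}{|\mathbf v-\mathbf u|^2}\right)\right],\qquad \int k_\alpha\,d\mathbf u\le\frac{C_\alpha}{1+|v|}. \tag{A.2}$$

We also need two bounds on $\Gamma$, valid separately for its gain and loss parts:

$$\left|\frac{\Gamma(\varphi,\psi)}{1+|v|}\right|_\alpha\le C|\varphi|_\alpha|\psi|_\alpha,\qquad |\langle\chi\Gamma(\varphi,\psi)\rangle|\le C\|\chi\|_*\|\varphi\|_*\|\psi\|_*. \tag{A.3}$$

The first follows from energy conservation in a collision. The second is the Cauchy–Schwarz inequality for the collision-invariant measure $MM_1w\sigma\,d\mathbf v\,d\mathbf v_1d\Omega$, together with $w\sigma\le C(1+|v|)(1+|v_1|)$.

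*Proof of Lemma 1.* Let $\psi\in\mathcal S$ and $\varphi=G\psi$, so that $\nu\varphi=K\varphi+Q\psi$. By (A.1), $\langle\varphi^2\rangle$ is finite. The kernel $k_{1/4}$ is square integrable in $\mathbf u$, uniformly in $\mathbf v$, so $|\varphi|_{1/4}$ is finite.

Given $\alpha$, use (A.2) to choose $V$ such that $K'=\nu^{-1}\mathbf 1_{|v|>V}K$ has norm at most $1/2$ for both $|\cdot|_{1/4}$ and $|\cdot|_\alpha$. Then

$$\varphi=(1-K')^{-1}\nu^{-1}(\mathbf 1_{|v|\le V}K\varphi+Q\psi),$$

which bounds $|\varphi|_\alpha$.

For derivatives, put $\Lambda_a=v_a-\partial_{v_a}$. Since $J$ commutes with velocity translations,

$$\Lambda_a\Gamma(\varphi,\psi)=\Gamma(\Lambda_a\varphi,\psi)+\Gamma(\varphi,\Lambda_a\psi),\qquad L\Lambda_a\varphi=\Lambda_aL\varphi+2\Gamma(v_a,\varphi).$$

The first identity and (A.3) show that $\Gamma$ preserves $\mathcal S$. The second is applied first to difference quotients of $M\varphi$. The bound just obtained controls their $Q$-part uniformly, and their $\Pi$-part consists of moments of $\varphi$. This bounds $\Lambda_a\varphi$, and iteration bounds all higher derivatives. ∎

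## Appendix B. Solution through second order

### B.1. First order

We use the peculiar velocity $\mathbf v-gU\hat{\mathbf z}$ and denote it again by $\mathbf v$. Subscripts on $U$ denote spatial derivatives. The change of variable replaces $g\Lambda$ by $g(1-v_kU_k)\Lambda$ in Eq. (4).

Write $\varphi=g\Phi+g^2\Psi+\cdots$, with $\Pi\Phi=0$. The first-order equation is $(D+L)\Phi=v_z-v_zv_kU_k$. Since $\Pi(v_iB_{jz})=\eta\delta_{ij}v_z$, it is solved for quadratic $U$ by

$$\Phi=-B_{kz}U_k+C_{lm}U_{lm},\qquad \eta\nabla^2U=-1. \tag{B.1}$$

Thus $q_z=g\langle v_zh\Phi\rangle=-g\beta/2\eta$, which gives $\zeta_0$.

### B.2. Second order

The equation is $(D+L)\Psi=S$, with

$$S=\Gamma(\Phi,\Phi)+(1-v_kU_k)\Lambda\Phi=E_{kl}U_kU_l-F_{klm}U_kU_{lm}+S^{(0)}.$$

Here $S^{(0)}$ does not depend on position, and we used $1=-\eta\nabla^2U$ in the linear term. Under $(v_x,v_y)\to-(v_x,v_y)$, $E_{kl}$ is even and $F_{klm}$ is odd.

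The coefficients of $1$ and $h$ in $\Pi\Psi$ are the second-order pressure $p^{(2)}$ and temperature $T^{(2)}$. By rotational invariance, a transverse velocity can enter the energy equation only through its divergence. That divergence vanishes by mass conservation.

The energy equation is $\langle hD\Psi\rangle=\langle hS\rangle=\eta|\nabla U|^2$. Insert Eq. (7) for $\Psi$. Only the terms $n=0,1$ acting on $GS$ survive, because $S$ is quadratic. The result is

$$-(\kappa\nabla^2+\kappa_4\nabla^4+\cdots)T^{(2)}+\partial_i\langle A_iS\rangle-\partial_i\partial_j\langle W_{ij}S\rangle=\eta|\nabla U|^2 .$$

The two terms containing $S$ are constants. Inverting the operator as in Eq. (9), we obtain

$$\nabla^2T^{(2)}=\Theta-\frac\eta\kappa|\nabla U|^2, \tag{B.2}$$

$$\kappa\Theta=\frac{2\eta\kappa_4}{\kappa}U_{ij}U_{ij}-\langle A_iF_{klm}\rangle U_{ik}U_{lm}-2\langle W_{ij}E_{kl}\rangle U_{ik}U_{jl}. \tag{B.3}$$

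In the pipe, $U_{ij}=-\delta_{ij}/2\eta$ and $\Theta=4\zeta_T$. This gives Eqs. (10) and (12). The two normalizations of Theorem 1 change $U$, $p^{(2)}$ and $T^{(2)}$ only by constants.

The pipe has no transverse velocity. By Eq. (7), its traceless stress at second order is

$$\langle v_iv_jQ\Psi\rangle=\alpha_1U_iU_j+\alpha_2\delta_{ij}|\nabla U|^2+\beta\left(\partial_i\partial_j-\tfrac13\delta_{ij}\nabla^2\right)T^{(2)}+\text{const},$$

where $\alpha_2=\langle B_{yy}E_{xx}\rangle$ and $\alpha_1+\alpha_2=\langle B_{xx}E_{xx}\rangle$. The divergence of this tensor equals $-\nabla p^{(2)}$. Using $\partial_j(U_iU_j)=\frac32\partial_i|\nabla U|^2$ and Eq. (B.2), we get

$$p^{(2)}=\left(\frac{2\beta\eta}{3\kappa}-\frac32\alpha_1-\alpha_2\right)\frac{r^2}{4\eta^2}.$$

This gives $\zeta_p$ and completes the proof of Theorem 2.

### B.3. Maxwell molecules

Choose the unit of length so that $\eta=1$. Angular brackets on indices denote the symmetric traceless part, with $v_{\langle ab\rangle}$ and $v_{\langle abc\rangle}$ those of $v_av_b$ and $v_av_bv_c$. Put $X=v^4-10v^2+15$ and $Y_{ab}=(v^2-7)v_{\langle ab\rangle}$.

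We use the following standard collision moments [16], valid for any $b(\theta)$. The functions

$$v_{\langle ab\rangle},\quad v_ah,\quad v_{\langle abc\rangle},\quad X,\quad Y_{ab}$$

are eigenfunctions of $L$, with eigenvalues $1,\frac23,\frac32,\frac23,\frac76$. If $\Pi\varphi=0$, then $\Gamma(\varphi,\varphi)$ is orthogonal to all polynomials of degree at most three. Moreover, with $\sigma_{ab}=\langle v_av_b\varphi\rangle$,

$$\langle X\Gamma(\varphi,\varphi)\rangle=-\tfrac23\sigma_{ab}\sigma_{ab},\qquad \langle Y_{ab}\Gamma(\varphi,\varphi)\rangle=-\tfrac23\sigma_{c\langle a}\sigma_{b\rangle c}.$$

It follows that $A_a=\frac32v_ah$, $B_{ab}=v_{\langle ab\rangle}$, $\kappa=\frac{15}4$ and $\beta=3$. Further,

$$C_{ij}=\tfrac23v_{\langle ijz\rangle}+\tfrac35\delta_{ij}v_zh,$$

$$Q(v_iA_j)=\tfrac34Y_{ij}+\tfrac32v_{\langle ij\rangle}+\tfrac14\delta_{ij}X,\qquad W_{ij}=\tfrac9{14}Y_{ij}+\tfrac32v_{\langle ij\rangle}+\tfrac38\delta_{ij}X.$$

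Since $\langle Y_{xx}^2\rangle=\frac{56}3$, $\langle v_{\langle xx\rangle}^2\rangle=\frac43$ and $\langle X^2\rangle=120$, we have $\kappa_4=9+3+\frac{45}4=\frac{93}4$.

Next, $\partial_{v_z}A_i=\frac32v_iv_z$ and $\langle v_iv_kv_zC_{lm}\rangle U_{lm}=\frac43U_{ik}+\frac13\delta_{ik}\nabla^2U$. Hence

$$\langle A_iF_{klm}\rangle U_{lm}=2U_{ik}-\delta_{ik}\nabla^2U .$$

The required moments of $E_{kl}$ follow. In each line, the first number comes from $\Gamma$ and the second from $\Lambda$:

$$\langle v_{\langle ij\rangle}E_{kl}\rangle U_kU_l=\left(0-\tfrac23\right)\delta_{ij}|\nabla U|^2,$$

$$\langle Y_{ij}E_{kl}\rangle U_kU_l=\left(-\tfrac23+4\right)\left(U_iU_j-\tfrac23\delta_{ij}|\nabla U|^2\right),$$

$$\langle XE_{kl}\rangle U_kU_l=\left(-\tfrac43+8\right)|\nabla U|^2 .$$

The first line gives $\zeta_p=\frac2{15}+\frac16=\frac3{10}$. Together, the three lines give

$$\langle W_{ij}E_{kl}\rangle U_kU_l=\tfrac{15}7U_iU_j+\tfrac1{14}\delta_{ij}|\nabla U|^2 .$$

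With $\nabla^2U=-1$ and $U_{ij}U_{ij}=I$, Eq. (B.3) becomes

$$\tfrac{15}4\Theta=\tfrac{62}5I-(2I-1)-\left(\tfrac{15}7+\tfrac{16}7I\right)=\tfrac{284}{35}I-\tfrac87 .$$

This is Eq. (13).

## Appendix C. Proof of Theorem 3

Conserved fluxes were used to obtain exponential decay in the linear half-space problem by Bardos, Caflisch and Nicolaenko [20]. We adapt that idea to the interior of the pipe. All constants are independent of $R$ and $g$.

Let $\tilde\varphi=\sum_{s=1}^Ng^s\varphi_s$ and $\psi=\varphi-\tilde\varphi$. Theorem 1 gives $\|\tilde\varphi\|_*\le CgR^2\le C\varepsilon$. The difference obeys

$$(D+L)\psi=g\Lambda\psi+\Gamma(\varphi+\tilde\varphi,\psi)+\mathcal E, \tag{C.1}$$

$$\mathcal E=g^{N+1}\Lambda\varphi_N+\sum_{s,t\le N<s+t}g^{s+t}\Gamma(\varphi_s,\varphi_t).$$

Define $[\![\psi]\!]^2=\int_0^R\|\psi\|_*^2e^{-\lambda r}r\,dr$, with the absolute value replacing $\|\cdot\|_*$ for scalars. Since $\mathcal E$ is polynomial in position, $[\![\mathcal E]\!]\le Cg^{N+1}$. Write $\Pi\psi$ as in Eq. (8).

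*Step 1: conserved fluxes.* Since $\langle\mathcal E\rangle=0$ and $\xi$ is bounded, mass conservation gives $\xi=0$. Put $j_1=\langle v_rv_z\psi\rangle$ and $j_2=\langle v_rh\psi\rangle$. Equation (C.1) gives

$$(rj_1)'=r\left(g\langle\psi\rangle+\langle v_z\mathcal E\rangle\right),\qquad (rj_2)'=r\left(g\langle v_z\psi\rangle+\langle h\mathcal E\rangle\right).$$

Integrate from the axis, and apply Young's convolution inequality with the kernel $e^{-\lambda(r-r')/2}$, $r'<r$. This yields

$$[\![j_1]\!]+[\![j_2]\!]\le C\left(g[\![\psi]\!]+[\![\mathcal E]\!]\right). \tag{C.2}$$

*Step 2: hydrodynamic part.* Let $\varrho=\|Q\psi\|_*+\varepsilon\|\psi\|_*+\|\mathcal E\|_*$. Take the moments of Eq. (C.1) with $\chi_i=v_i$, $v_iv_z$ and $\frac25v_ih$. For $H=\varpi$, $\upsilon$ and $\tau$, respectively, (A.3) gives

$$|\partial_iH+\partial_jZ_{ij}|\le C\varrho,\qquad Z_{ij}=\langle\chi_iv_jQ\psi\rangle,\qquad |Z_{ij}|\le C\varrho .$$

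The radial component of $\partial_jZ_{ij}$ is $Z_{rr}'+(Z_{rr}-Z_{\phi\phi})/r$. Therefore $\bar H=H+Z_{rr}$ satisfies $\min(r,1)|\bar H'|\le C\varrho$.

We claim that $[\![\bar H-\bar H(1)]\!]\le C[\![\varrho]\!]$. On $r<1$ this follows from Hardy's inequality,

$$\int_0^1|\bar H-\bar H(1)|^2\,r\,dr\le\int_0^1|\bar H'|^2r^3dr .$$

On $r>1$ it follows from Young's inequality with the kernel $(1+r-r')^{1/2}e^{-\lambda(r-r')/2}$.

Since $H$ has zero mean over $r<1$, we also have $|\bar H(1)|\le C[\![\varrho]\!]$. Hence $[\![\Pi\psi]\!]\le C[\![\varrho]\!]$. For small $\varepsilon$ this implies

$$[\![\psi]\!]\le C\left([\![Q\psi]\!]+[\![\mathcal E]\!]\right). \tag{C.3}$$

*Step 3: dissipation.* Multiplying Eq. (C.1) by $\psi$ gives

$$\frac1{2r}\left(r\langle v_r\psi^2\rangle\right)'+\langle\psi L\psi\rangle=\frac g2\langle v_z\psi^2\rangle+\langle\psi\Gamma(\varphi+\tilde\varphi,\psi)\rangle+\langle\psi\mathcal E\rangle. \tag{C.4}$$

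For weak solutions this identity follows by mollification, since the transport field is smooth and all terms are controlled by $\|\cdot\|_*$.

Because $\xi=0$, the function $\Pi\psi$ is even in $v_r$. The flux therefore has no term quadratic in $\Pi\psi$:

$$\langle v_r\psi^2\rangle=\langle v_r(Q\psi)^2\rangle+2(\upsilon j_1+\tau j_2).$$

Integrate Eq. (C.4) against $(e^{-\lambda r}-e^{-\lambda R})\,r\,dr$. The weight vanishes at the wall, so no boundary term appears. Using (A.1), (A.3) and (C.2), we obtain

$$\lambda[\![Q\psi]\!]^2-CR^2e^{-\lambda R}\le\frac\lambda2[\![Q\psi]\!]^2+C\varepsilon[\![\psi]\!]^2+C[\![\psi]\!][\![\mathcal E]\!].$$

Together with (C.3), and for small $\varepsilon$, this gives $[\![\psi]\!]^2\le C([\![\mathcal E]\!]^2+R^2e^{-\lambda R})$. That is the estimate (15). ∎

## Appendix D. Proof of Theorem 4

We follow the $L^2$–$L^\infty$ method of Refs. [11,19], with a simplification due to the geometry. The radial mass flux of a bounded symmetric solution vanishes identically. A symmetric solution with $\varphi=0$ for incoming velocities at $r=R$ therefore satisfies diffuse reflection automatically. It suffices to solve this inflow problem.

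Let $|\varphi|_\infty=\sup_{r<R}|\varphi|_{1/8}$. Let $\mathcal T$ be the inverse of $D-g\Lambda+\nu$ with zero inflow, defined by integration along characteristics. The function $e^{-v^2/8}\varphi$ is damped at the rate $\nu-\frac34gv_z$, which is at least $\nu/2$ for small $g$. Hence $|\mathcal TS|_\infty\le2|S/\nu|_\infty$.

*Step 1: mean-square bound.* Let $0\le t\le1$, and let $\varphi=\mathcal T(tK\varphi+S)$ with $|\varphi|_\infty<\infty$. Put $L_t=tL+(1-t)\nu$. With integrals taken over the disc, define

$$\mathcal X^2=\int\|\varphi\|_*^2,\qquad \mathcal D=\int\langle\varphi L_t\varphi\rangle,\qquad \mathcal Y=R\,|S/\nu|_\infty .$$

Multiplying the equation by $\varphi$ gives $\mathcal D\le C(\mathcal{XY}+g\mathcal X^2)$, since the outflow term is non-negative.

Next multiply by $\mu\varphi$, where $\mu=R-(xv_x+yv_y)/v_\perp$ and $v_\perp=(v_x^2+v_y^2)^{1/2}$. We have $0\le\mu\le2R$ and $D\mu=-v_\perp$. The Cauchy–Schwarz inequality for the form of $L_t$ then gives

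$$\int\langle v_\perp\varphi^2\rangle\le CR\,\mathcal X\left(\mathcal D^{1/2}+\mathcal Y+g\mathcal X\right).$$

The range of $\Pi$ has finite dimension, so (A.1) implies $\mathcal X^2\le C(\int\langle v_\perp\varphi^2\rangle+\mathcal D)$. Hence $\mathcal X^2\le CR^2(\mathcal D+\mathcal Y^2)$. For small $gR^2$ we conclude that

$$\mathcal X\le CR^3|S/\nu|_\infty . \tag{D.1}$$

*Step 2: uniform bound.* Iterating the equation once gives

$$\varphi=t^2\mathcal TK\mathcal TK\varphi+t\mathcal TK\mathcal TS+\mathcal TS .$$

By (A.2), $K$ differs by an arbitrarily small operator norm from an operator with a bounded, compactly supported kernel. Make this replacement in both factors of $K\mathcal TK$.

Flight times $t'<t_0$ between the two factors contribute at most $Ct_0|\varphi|_\infty$. For $t'>t_0$, change variables from the intermediate transverse velocity $\mathbf u_\perp$ to the position $(x,y)-t'\mathbf u_\perp$. The Jacobian is $t'^2$, and the Cauchy–Schwarz inequality bounds this part by $C\mathcal X/t_0$.

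Thus $|K\mathcal TK\varphi|_\infty\le\epsilon|\varphi|_\infty+C_\epsilon\mathcal X$ for every $\epsilon>0$, uniformly in $R$. With (D.1), this gives

$$|\varphi|_\infty\le CR^3|S/\nu|_\infty . \tag{D.2}$$

*Step 3: existence.* If $(1-t\mathcal TK)\varphi=\chi$, apply (D.2) to $\varphi-\chi$ with $S=tK\chi$. This gives $|\varphi|_\infty\le CR^3|\chi|_\infty$, uniformly in $t$. The operator $1-t\mathcal TK$ is invertible at $t=0$, and hence at $t=1$ by the method of continuity.

Equation (4) is now the fixed-point problem

$$\varphi=(1-\mathcal TK)^{-1}\mathcal T\left[gv_z+\Gamma(\varphi,\varphi)\right].$$

By (D.2) and (A.3), the right side has norm at most $CR^3(g+|\varphi|_\infty^2)$. For small $gR^6$ it defines a contraction on the ball of radius $2CR^3g$. The fixed point is unique in that ball and is therefore symmetric.

*Step 4: positivity.* Let $\psi=\max(0,-1-\varphi)$. Where $\psi>0$ we have $|v|\ge V$, with $e^{V^2/8}=1/|\varphi|_\infty$. On that set,

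$$(D-g\Lambda+\nu_f)\psi\le2\Gamma^+(1+|\varphi|,\psi),$$

where $\Gamma^+$ is the gain part of $\Gamma$ and $\nu_f\ge3\nu/4$ is the collision frequency computed with $f$.

Integrate along a characteristic from the last point at which $\psi$ vanished. By (A.2) and (A.3),

$$|\psi|_\infty\le C\left(V^{-1}+|\varphi|_\infty\right)|\psi|_\infty .$$

The prefactor is less than one if the constant $c$ of the theorem is small enough. Hence $\psi=0$ and $f\ge0$. ∎
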